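\documentclass[12pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Strongly quasidiagonal wreath products]{On wreath products with
  strongly quasidiagonal C*-algebras}
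\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine when the C*-algebra of a wreath product
  $\Lambda\wr\Gamma$ of countable groups is strongly quasidiagonal.
  This happens exactly when $C^*(\Lambda)$ and $C^*(\Gamma)$ are
  strongly quasidiagonal and either $\Gamma$ is locally finite or
  $C^*(\Lambda)$ has a unique maximal ideal.  For $\Gamma$ amenable and
  not locally finite we also characterize the existence of a
  non-finite quotient.  These results replace the sufficient
  conditions in a theorem of Carri\'on, Dadarlat and Eckhardt by
  necessary and sufficient ones.  Along the way we characterize strong
  quasidiagonality for Bernoulli crossed products of unital separable
  nuclear C*-algebras by countably infinite groups.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hadwin87} Hadwin studied the C*-algebras all of whose
representations are quasidiagonal, and asked which group C*-algebras
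have this property, called strong quasidiagonality.  Rosenberg showed
in an appendix that a discrete group $\Gamma$ is amenable as soon as
$C^*_r(\Gamma)$ is quasidiagonal.  The converse of Rosenberg's theorem
is now known.  Carri\'on, Dadarlat and Eckhardt \cite{CDE13} reduced it
to an embedding problem for the group, Ozawa, R{\o}rdam and Sato
\cite{ORS15} proved it for elementary amenable groups, and Tikuisis,
White and Winter \cite{TWW17} proved it in general.  By a recent result
of Moradi \cite{Moradi26}, the C*-algebra of a countable amenable group
even has a separating family of quasidiagonal irreducible
representations.

Hadwin's question is of a different nature, because strong
quasidiagonality does distinguish between amenable groups.  It holds
for virtually nilpotent groups \cite{Eckhardt14, EGM19} and for some
groups $\Z^3\rtimes\Z^2$ of exponential growth, while a group
$\Z^d\rtimes\Z$ has it only if it is virtually nilpotent
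\cite{Eckhardt15}.

Our starting point is one of the main results of \cite{CDE13}.  Suppose
that $\Gamma$ has an element of infinite order, and that $\Lambda$ has
a non-trivial finite dimensional representation or a non-trivial finite
conjugacy class.  Then $C^*(\Lambda\wr\Gamma)$ has a non-finite
quotient, so it is not strongly quasidiagonal
\cite[Theorem~3.4]{CDE13}.  The authors point out that all they need of
$\Lambda$ is that $C^*(\Lambda)$ has two maximal ideals, and they ask
whether a non-trivial group can fail this
\cite[Question~3.7]{CDE13}.  This is the closest earlier result that we
know of.  It leaves open what happens when $\Gamma$ is a torsion group
or $C^*(\Lambda)$ has only one maximal ideal.

We prove three results.  First, for arbitrary countable groups
$\Lambda$ and $\Gamma$, the algebra $C^*(\Lambda\wr\Gamma)$ is strongly
quasidiagonal if and only if $C^*(\Lambda)$ and $C^*(\Gamma)$ are
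strongly quasidiagonal and
\begin{equation}
  \label{eq:star}
  \text{$\Gamma$ is locally finite or $C^*(\Lambda)$ has a unique
    maximal ideal}
\end{equation}
(Theorem~\ref{thm:main}).  This answers Hadwin's question for wreath
products in terms of the two factors.  Second, if \eqref{eq:star}
fails, then $C^*(\Lambda\wr\Gamma)$ has a non-finite quotient.  If
$\Gamma$ is amenable and not locally finite, and \eqref{eq:star} holds,
then there is a non-finite quotient exactly when $C^*(\Gamma)$ has one
or some $C^*(\Lambda^n\wr H)$, with $H\leq\Gamma$ finite, has a quotient
that is not stably finite (Theorem~\ref{thm:finite}).  Third, we decide
when $A^{\otimes\Gamma}\rtimes\Gamma$ is strongly quasidiagonal, for
every unital separable nuclear C*-algebra $A$ and every countably
infinite group $\Gamma$ (Theorems~\ref{thm:character}
and~\ref{thm:nocharacter}).

\subsection{Organization of the paper}

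Section~\ref{sec:reps} is about representations of
$A^{\otimes\Gamma}\rtimes\Gamma$.  We first use two maximal ideals of
$A$ to mark an oriented ray in $\Gamma$, which gives a proper isometry.
We then relate the irreducible representations to configurations
$(\rho_t)_{t\in\Gamma}$ of irreducible representations of $A$.  When
$A$ has a unique maximal ideal, every configuration is weakly
equivalent to the family of its finite truncations.  This is the reason
for the positive results.

Section~\ref{sec:sqd} contains the characterizations of strong
quasidiagonality and an example.  Section~\ref{sec:finite} treats
non-finite quotients.

\subsection{Some consequences}

If $C^*(\Lambda)$ and $C^*(\Gamma)$ are strongly quasidiagonal, then a
non-finite quotient is the only obstruction to strong quasidiagonality
of $C^*(\Lambda\wr\Gamma)$ (Corollary~\ref{cor:equiv}).  For instance,
$C^*(\Z/2\Z\wr\Gamma)$ has a non-finite quotient if and only if
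$\Gamma$ is not locally finite.  Taking $\Gamma$ to be Grigorchuk's
group, we get a finitely generated amenable torsion group whose
C*-algebra has a non-finite quotient.

In the other direction, the hypothesis on $\Lambda$ in
\cite[Theorem~3.4]{CDE13} cannot be weakened to non-triviality.  Let
$\Alt(\infty)=\bigcup_n\Alt(n)$.  Then $C^*(\Alt(\infty)\wr\Z)$ is
strongly quasidiagonal (Corollary~\ref{cor:alt}), although
$C^*(\Alt(n)\wr\Z)$ has a non-finite quotient for every $n\geq3$.

\subsection{Definitions and notation}

Groups are discrete and countable, Hilbert spaces are separable, ideals
are closed and two-sided, and representations of unital algebras are
unital.  A unital C*-algebra is \emph{finite} if it has no proper
isometry, and \emph{stably finite} if all matrix algebras over it are
finite.  A proper isometry remains proper in some irreducible
representation.  So to check that all quotients of an algebra are
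(stably) finite, it is enough to check the primitive ones.

\begin{definition}
  A representation $\sigma$ of a separable C*-algebra $A$ is
  \emph{quasidiagonal} if there are finite-rank projections $p_n\to1$
  strongly with $\|[p_n,\sigma(a)]\|\to0$ for all $a\in A$.  (They can
  then be chosen increasing.)  The algebra $A$ is \emph{quasidiagonal}
  if some faithful representation is quasidiagonal, and \emph{strongly
    quasidiagonal} if every representation is.
\end{definition}

We use the following standard facts; see \cite[Chapter~7]{BO08} and
\cite[Section~II.5]{Davidson96}.  The last three rest on Voiculescu's
Weyl--von Neumann theorem.
\begin{enumerate}
\item[(Q1)] Quasidiagonality of representations is preserved by
  countable direct sums and by unitary equivalence modulo the compact
  operators.  It can be tested on an increasing sequence of subalgebras
  with dense union.
\item[(Q2)] Quasidiagonality of algebras passes to separable
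  subalgebras of products, to minimal tensor products and to closures
  of increasing unions.  Unital quasidiagonal algebras are stably
  finite.
\item[(Q3)] If $\sigma(A)$ is a quasidiagonal algebra and contains no
  non-zero compact operator, then $\sigma$ is quasidiagonal.
\item[(Q4)] If all irreducible representations of $A$ are
  quasidiagonal, then $A$ is strongly quasidiagonal
  \cite[Proposition~5]{Hadwin87}.
\item[(Q5)] Let $\sigma$ be an infinite dimensional irreducible
  representation and $\epsilon$ a character with
  $\ker\sigma\subset\ker\epsilon$.  For every Hilbert space $L$, the
  representations $\sigma$ and $\sigma\oplus\epsilon(\cdot)1_L$ are
  unitarily equivalent modulo the compact operators.
\end{enumerate}
We also need a dichotomy for an irreducible representation $\sigma$ of a
separable algebra $A$, due to Dixmier and Glimm; see \cite[4.1.10,
4.7.2 and Chapter~9]{Dixmier77}.
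\begin{enumerate}
\item[(D)] Either $\sigma(A)$ contains all compact operators, and then
  every irreducible representation with the same kernel is equivalent
  to $\sigma$; or it contains no non-zero compact operator, and then
  there is an inequivalent irreducible representation with the same
  kernel.
\end{enumerate}
By (D) and (Q3), quasidiagonality of an irreducible representation
depends only on its kernel.

Let $A$ be a unital separable C*-algebra and let $\Gamma$ act freely on
a countable set $\Omega$.  Usually $\Omega=\Gamma$, with the action by
left translation.  We write $\A=A^{\otimes\Omega}$ for the maximal tensor
product and $a_t$ for the copy of $a\in A$ in position $t$.  An element
of $\A$ is \emph{local} if it involves only finitely many positions.
The Bernoulli action is given by $\beta_s(a_t)=a_{st}$, and
\[
E=\A\rtimes_\beta\Gamma
\]
is the full crossed product.  If $A=C^*(\Lambda)$ and $\Omega$ has $n$
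orbits, then $E=C^*(\Lambda^n\wr\Gamma)$.

For a representation $\rho$ of $\A$ on $\Hi_\rho$, the representation
$\Ind\rho$ of $E$ on $\Hi_\rho\otimes\ell^2\Gamma$ is defined by
\[
\Ind\rho(a)(\xi\otimes\delta_s)=\rho(\beta_{s^{-1}}(a))\xi\otimes\delta_s,
\qquad \Ind\rho(s)=1\otimes\lambda_s .
\]
Put $I_\rho=\bigcap_s\beta_s(\ker\rho)$.  The kernel of $\Ind\rho$
consists of the elements whose Fourier coefficients all lie in
$I_\rho$, and the image is isomorphic to $(\A/I_\rho)\rtimes_r\Gamma$.
The right regular representation is $r_h\delta_s=\delta_{sh^{-1}}$.

\section{Representations of Bernoulli crossed products}
\label{sec:reps}

\subsection{A proper isometry}

The next proposition extends \cite[Proposition~3.1]{CDE13}, which goes
back to \cite[Theorem~25]{Hadwin87}, and we use the same kind of
representation.  Rays were used by Scarparo \cite{Scarparo18} to find a
proper isometry in $\ell^\infty(\Gamma)\rtimes_r\Gamma$.  Here only one
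characteristic function is available, and it has to record the
direction of the ray as well as its position.

\begin{proposition}
  \label{prop:ray}
  If $A$ has two distinct maximal ideals and $\Gamma$ is not locally
  finite, then $A^{\otimes\Gamma}\rtimes\Gamma$ has a non-finite
  quotient.
\end{proposition}

\begin{proof}
  The two ideals add up to $A$.  Hence there are representations
  $\sigma_0,\sigma_1$ of $A$ and an element $x\in A$ with
  $\sigma_0(x)=0$ and $\sigma_1(x)=1$.

  Let $\Gamma_0\leq\Gamma$ be infinite and finitely generated, with word
  length $|\cdot|$.  By K\H{o}nig's lemma there is a sequence
  $(g_n)_{n\geq0}$ in $\Gamma_0$ with $|g_mg_n^{-1}|=|m-n|$.  Set
  \[
  Y=\{g_n : n\equiv0,1\text{ or }3 \pmod 7\}.
  \]
  Let $\rho$ be an infinite tensor product representation whose factor
  in position $t$ is $\sigma_1$ if $t^{-1}\in Y$ and $\sigma_0$
  otherwise.  Then $\Ind\rho(x_e)=1\otimes\chi_Y$.  So the image of
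  $\Ind\rho$ contains $1\otimes b_k$ for every $k\geq 1$, where
  \[
  b_k=\sum_{s\in\Gamma_0,\ |s|=k}\chi_Y\lambda_s\chi_Y .
  \]
  For $g_n\in Y$, the vector $b_k\delta_{g_n}$ is the sum of the
  $\delta_{g_m}$ with $g_m\in Y$ and $|m-n|=k$.  Write $e_n$ for
  $\delta_{g_n}$.  For each $j\geq0$, the operator $b_1$ exchanges
  $e_{7j}$ and $e_{7j+1}$, the operator $b_2$ exchanges $e_{7j+1}$ and
  $e_{7j+3}$, and $b_4$ exchanges $e_{7j+3}$ and $e_{7j+7}$.  Each of
  them vanishes on the remaining basis vectors of $\ell^2\Gamma$.  Thus
  $v=b_4b_2b_1$ sends $e_{7j}$ to $e_{7j+7}$ for $j\geq0$ and vanishes
  on all other basis vectors.  Hence $v+1-v^*v$ is a proper isometry.
\end{proof}

\subsection{Irreducible representations}

For the rest of this section $A$ is nuclear.  Fix one irreducible
representation of $A$ in each unitary equivalence class.  A
\emph{product representation} of $\A$ is an infinite tensor product
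\[
\rho=\bigotimes_{t\in\Omega}(\rho_t,\Hi_t,\xi_t),
\]
where the $\rho_t$ are among the chosen representatives and the
$\xi_t\in\Hi_t$ are unit vectors.  It is irreducible, and its kernel is
that of the map $\A\to\bigotimes_tA/\ker\rho_t$.  Its restriction to
position $t$ is a multiple of $\rho_t$.  Therefore
\begin{equation}
  \label{eq:stab}
  \rho\circ\beta_h\cong\rho\quad\Longrightarrow\quad
  \rho_{ht}=\rho_t\text{ for all }t\in\Omega.
\end{equation}
We call $\rho$ \emph{free} if $\rho\circ\beta_h\not\cong\rho$ for all
$h\neq e$, and we put $N(\rho)=\{t:\dim\Hi_t\geq2\}$.

A bounded operator $y=(y_{s,s'})_{s,s'\in\Gamma}$ on
$\Hi_\rho\otimes\ell^2\Gamma$ commutes with $\Ind\rho(E)$ if and only if
\begin{equation}
  \label{eq:commutant}
  y_{s,s'}=y_{e,s^{-1}s'}\quad\text{and}\quad
  y_{e,h}\,\rho(a)=\rho(\beta_h(a))\,y_{e,h}
\end{equation}
for all $s,s',h\in\Gamma$ and $a\in\A$.  By Schur's lemma, $\Ind\rho$ is
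irreducible when $\rho$ is free.

The following lemma combines a standard argument on quasi-orbits with
the description of $\Prim(\A)$ in \cite{Blackadar77}.

\begin{lemma}
  \label{lem:orbit}
  For every irreducible representation $\pi$ of $E$ there is a product
  representation $\rho$ with $\ker(\pi|_\A)=I_\rho$.
\end{lemma}

\begin{proof}
  Let $I=\ker(\pi|_\A)$.  Since $\pi$ is irreducible, a non-zero
  invariant ideal of $\A/I$ acts non-degenerately, so it is essential.
  Thus every non-empty invariant open subset of the second countable
  Baire space $\Prim(\A/I)$ is dense, and some point has a dense orbit.
  That is, $I=\bigcap_s\beta_s(\ker\sigma)$ for an irreducible
  representation $\sigma$ of $\A$.

  The restrictions $\sigma_t$ of $\sigma$ to the individual positions
  generate commuting factors.  Their kernels $P_t$ are prime, hence
  primitive because $A$ is separable.  Multiplication is injective on
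  the algebraic tensor product of finitely many commuting factors.  By
  nuclearity it follows that $\sigma(\A)\cong\bigotimes_tA/P_t$
  canonically.  Choose $\rho_t$ with kernel $P_t$.
\end{proof}

\begin{proposition}
  \label{prop:structure}
  Let $\Gamma$ be amenable and let $\pi$ be an irreducible
  representation of $E$.  There is a product representation $\rho$ with
  $\ker(\pi|_\A)=I_\rho$ and the following properties.
  \begin{enumerate}
  \item[(i)] If $N(\rho)$ is infinite, then $\ker\pi=\ker\Ind\rho$ and
    $\pi(E)$ contains no non-zero compact operator.
  \item[(ii)] If $N(\rho)$ is finite and has finite stabilizer in
    $\Gamma$, then $\pi$ has the same kernel as an irreducible
    subrepresentation of $\Ind\rho$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take $\rho$ from Lemma~\ref{lem:orbit}, with $\rho_t$ depending only
  on $\ker\rho_t$.  Put $P=\ker\rho$, $I=I_\rho$ and $N=N(\rho)$.  These
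  do not change if we alter the vectors $\xi_t$, or replace some
  $\rho_t$ by an irreducible representation with the same kernel.

  We first claim that $\ker\pi=\ker\Ind\rho$ if $\rho$ is free.  Indeed,
  the translates of $\rho$ then form a dense set of points with trivial
  stabilizer in the spectrum of $\A/I$.  For such an action of an
  amenable group, every non-zero ideal of $(\A/I)\rtimes\Gamma$ meets
  $\A/I$ non-trivially \cite[Theorem~1]{AS94}.  Both $\pi$ and
  $\Ind\rho$ factor through this crossed product and are faithful on
  $\A/I$.  This proves the claim.

  (i) There are countably many $h\neq e$ with $\rho_{ht}=\rho_t$ for all
  $t$.  For each of them choose infinitely many pairs $\{t,ht\}\subset
  N$, recursively, so that all the chosen pairs are mutually disjoint.
  Choose the vectors so that $\xi_t\perp\xi_{ht}$ for each of these
  pairs.  Let $\phi_t$ be the state of $A$ given by $\xi_t$, and let
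  $\phi=\bigotimes_t\phi_t$.

  Suppose $\rho\circ\beta_h\cong\rho$ with $h\neq e$.  Then
  $\phi\circ\beta_h$ is a vector state of $\rho$, and its restriction to
  position $t$ is $\phi_{ht}$.  Approximating its vector by vectors of
  the form $\zeta\otimes\bigotimes_{t\notin F}\xi_t$ with $F$ finite, we
  see that $\|\phi_{ht}-\phi_t\|\to0$ as $t$ leaves finite sets.  But
  by \eqref{eq:stab} and Kaplansky's density theorem,
  $\|\phi_{ht}-\phi_t\|=2$ for infinitely many $t$.  So $\rho$ is free,
  and $\Ind\rho$ is irreducible with the same kernel as $\pi$.

  If $\pi(E)$ contained a non-zero compact operator, then by (D) the
  image of $\Ind\rho$ would contain all compact operators.  Compressing
  to $\Hi_\rho\otimes\delta_e$ would give
  $\K(\Hi_\rho)\subset\rho(\A)$.  However, $N$ is infinite, so for local
  $a$ the operator $\rho(a)$ has infinite multiplicity and its distance
  to $\K(\Hi_\rho)$ is $\|\rho(a)\|$.  By density this holds for all
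  $a\in\A$, a contradiction.

  (ii) Suppose that some $\rho_{t_0}(A)$ contains no non-zero compact
  operator.  Using (D), replace $\rho_{t_0}$ by an inequivalent
  irreducible representation with the same kernel.  The new
  representation occurs in no other position, so $\rho$ is free by
  \eqref{eq:stab}, and the claim applies.

  We may therefore assume that $\K(\Hi_t)\subset\rho_t(A)$ for all $t$.
  As $N$ is finite, $\K(\Hi_\rho)\subset\rho(\A)$.  Let $G$ be the
  stabilizer of $N$, let $A_c$ be the ideal of $A$ generated by the
  commutators, and let $L_0$ be the ideal of $\A$ generated by
  $A_c^{\otimes N}$ (so $L_0=\A$ if $N$ is empty).  Then
  $L_0\not\subset P$.  If $s\notin G$, then $N\not\subset sN$, and so
  $L_0\subset\beta_s(P)$.  If $s\in G$ and $\beta_s(P)\neq P$, then
  $\beta_s(P)\not\subset P$, because $s$ has finite order.  Since $P$ is
  prime and $G$ is finite, the ideal
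  \[
  L=L_0\cap\bigcap\{\beta_s(P): s\in G,\ \beta_s(P)\neq P\}
  \]
  is not contained in $P$.  Hence $\rho(L)\supset\K(\Hi_\rho)$.  By
  construction $L\cap P=L\cap I$.  So on the ideal
  $L_1=L\cap\rho^{-1}(\K(\Hi_\rho))$ the representations $\pi$ and $\rho$
  have the same kernel, and $\rho(L_1)=\K(\Hi_\rho)$.  It follows that
  $\pi|_\A$ is a non-zero multiple of $\rho$ on the essential subspace
  of $\pi(L_1)$.

  Choose an isometry $W\colon\Hi_\rho\to\Hi_\pi$ with $\pi(a)W=W\rho(a)$
  for $a\in\A$.  The range of $\pi(s)W$ carries the representation
  $\rho\circ\beta_{s^{-1}}$ of $\A$.  By \eqref{eq:stab}, the ranges of
  $\pi(s)W$ and $\pi(s')W$ are orthogonal unless $sG=s'G$.  Therefore
  $\xi\otimes\delta_s\mapsto\pi(s)W\xi$ defines a non-zero operator of
  norm at most $|G|^{1/2}$.  It intertwines $\Ind\rho$ with $\pi$, so
  $\pi$ is equivalent to a subrepresentation of $\Ind\rho$.
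\end{proof}

\subsection{Finite configurations}

Fix one of the chosen irreducible representations of $A$ and call it
$\epsilon$.  The \emph{support} of a product representation $\rho$ is
$\{t:\rho_t\neq\epsilon\}$.  For a finite set $F\subset\Omega$, let
$\rho^F$ be a product representation with factors $\rho_t$ for $t\in F$
and $\epsilon$ elsewhere.

\begin{lemma}
  \label{lem:truncate}
  Suppose $\ker\epsilon$ is the only maximal ideal of $A$.  If the
  finite sets $F_n$ increase to $\Omega$, then
  $\ker\Ind\rho=\bigcap_n\ker\Ind\rho^{F_n}$.
\end{lemma}

\begin{proof}
  Every $\ker\rho_t$ is contained in $\ker\epsilon$.  So for local $a$
  we have $\|\rho^{F_n}(a)\|\leq\|\rho(a)\|$, with equality for large
  $n$.  Hence $\ker\rho=\bigcap_n\ker\rho^{F_n}$ and
  $I_\rho=\bigcap_nI_{\rho^{F_n}}$.
\end{proof}

Assume now that $\epsilon$ is a character.  It gives an invariant
character of $\A$, also denoted $\epsilon$, and a split surjection $E\to
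C^*(\Gamma)$.  Let $E_0$ be the kernel of this surjection.  Call $\rho$
\emph{small} if its support $S$ is finite and has finite stabilizer.
The second requirement is automatic if $S\neq\emptyset$ or $\Gamma$ is
finite.  For small $\rho$ we have $\Hi_\rho=\bigotimes_{t\in S}\Hi_t$, and
\[
H=\{h\in\Gamma:\rho_{ht}=\rho_t\text{ for all }t\}
\]
is a finite group.  For $h\in H$ let $u_h$ be the unitary on $\Hi_\rho$
that moves the tensor factor in position $t$ to position $ht$.  Thus
$u_h\rho(a)u_h^*=\rho(\beta_h(a))$.  Set
\begin{equation}
  \label{eq:B}
  B=\bigotimes_{t\in S}\rho_t(A),\qquad B_H=C^*\big(B,u(H)\big).
\end{equation}

\begin{lemma}
  \label{lem:small}
  If $\rho$ is small, then the commutant of $\Ind\rho(E)$ is spanned by
  the unitaries $u_h\otimes r_h$ with $h\in H$, and
  $\Ind\rho(E_0)\subset B\otimes\K(\ell^2\Gamma)$.
\end{lemma}

\begin{proof}
  The first assertion follows from \eqref{eq:stab},
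  \eqref{eq:commutant} and Schur's lemma.  If $a\in\A$ is local, then
  for all but finitely many $s$ the element $\beta_{s^{-1}}(a)$ involves
  no position in $S$, and then
  $\rho(\beta_{s^{-1}}(a))=\epsilon(a)1$.  So
  $\Ind\rho(a-\epsilon(a)1)\in B\otimes\K(\ell^2\Gamma)$.  The elements
  $(a-\epsilon(a)1)s$ span a dense subspace of $E_0$.
\end{proof}

\begin{corollary}
  \label{cor:list}
  Let $\Gamma$ be amenable.  Suppose that $\Omega$ and $\Gamma$ are
  finite, or that the kernel of the character $\epsilon$ is the only
  maximal ideal of $A$.  Then every irreducible representation $\pi$ of
  $E$ satisfies one of the following.
  \begin{enumerate}
  \item[(I)] It factors through $C^*(\Gamma)$.
  \item[(II)] It has the same kernel as an irreducible subrepresentation
    of $\Ind\rho$, for a small $\rho$.
  \item[(III)] Its image contains no non-zero compact operator, and it
    has the same kernel as $\bigoplus_n\Ind\rho^{(n)}$, for a sequence
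    of small $\rho^{(n)}$.
  \end{enumerate}
  If $\Omega$ and $\Gamma$ are finite, then \textup{(II)} holds.
\end{corollary}

\begin{proof}
  Take $\rho$ from Proposition~\ref{prop:structure}.  In the finite
  case $\rho$ is small and part (ii) applies.  In the other case
  $\epsilon$ is the only character of $A$, so $N(\rho)$ is the support
  of $\rho$.  If it is empty we get (I), and if it is finite and
  non-empty we get (II).  If it is infinite, we get (III) from
  Lemma~\ref{lem:truncate}, with $F_1$ chosen to meet the support.
\end{proof}

\section{Strong quasidiagonality and wreath products}
\label{sec:sqd}

A subrepresentation of a quasidiagonal representation need not be
quasidiagonal.  To handle case (II) we will choose projections that
commute exactly with the commutant of $\Ind\rho(E)$.  In this section
$\Omega=\Gamma$.

\begin{lemma}
  \label{lem:smallqd}
  Let $A$ be nuclear with a character $\epsilon$, and suppose $A$ and
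  $C^*(\Gamma)$ are strongly quasidiagonal.  If $\rho$ is small, then
  every subrepresentation of $\Ind\rho$ is quasidiagonal.
\end{lemma}

\begin{proof}
  For each representation $\sigma$ among the $\rho_t$, fix finite-rank
  projections $p_n^\sigma$ witnessing its quasidiagonality.  The
  projections $R_n=\bigotimes_{t\in S}p_n^{\rho_t}$ tend strongly to $1$,
  asymptotically commute with $B$, and commute with $u(H)$.

  Decompose $\ell^2\Gamma=\bigoplus_\tau L_\tau\otimes V_\tau$ according
  to the finitely many irreducible representations $(\tau,V_\tau)$ of
  $H$, so that $r_h=\bigoplus_\tau1\otimes\tau(h)$.  Then
  $\lambda=\bigoplus_\tau\lambda^\tau\otimes1$ for representations
  $\lambda^\tau$ of $\Gamma$.  Each $\lambda^\tau$ is quasidiagonal, say
  with projections $q_n^\tau$.  The finite-rank projections
  $Q_n=\bigoplus_\tau q_n^\tau\otimes1$ tend strongly to $1$ and commute
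  with $r(H)$.  They asymptotically commute with $\lambda(\Gamma)$ and
  with every compact operator.

  By Lemma~\ref{lem:small}, the projections $R_n\otimes Q_n$
  asymptotically commute with $\Ind\rho(E)$, and they commute with every
  projection $q$ in its commutant.  So the projections $q(R_n\otimes
  Q_n)$ witness quasidiagonality on the range of $q$.
\end{proof}

\begin{theorem}
  \label{thm:character}
  Let $A$ be a unital separable nuclear C*-algebra with a character,
  and let $\Gamma$ be a countable group.  Then
  $A^{\otimes\Gamma}\rtimes\Gamma$ is strongly quasidiagonal if and only
  if
  \begin{enumerate}
  \item $A$ and $C^*(\Gamma)$ are strongly quasidiagonal, and
  \item $\Gamma$ is locally finite or $A$ has a unique maximal ideal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix a character $\epsilon$ and assume (1) and (2).  By Rosenberg's
  theorem $\Gamma$ is amenable.  Suppose first that $\Gamma$ is finite
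  or $A$ has a unique maximal ideal.  Let $\pi$ be an irreducible
  representation of $E$ and apply Corollary~\ref{cor:list}.  In case (I),
  $\pi$ is quasidiagonal by (1).  In case (II), it is quasidiagonal by
  Lemma~\ref{lem:smallqd}, since this depends only on the kernel.  In
  case (III), the algebra $\pi(E)$ is quasidiagonal by
  Lemma~\ref{lem:smallqd} and (Q1), so $\pi$ is quasidiagonal by (Q3).
  By (Q4), $E$ is strongly quasidiagonal.

  If $\Gamma$ is an increasing union of finite groups $\Gamma_n$, then
  the strongly quasidiagonal algebras
  $A^{\otimes\Gamma_n}\rtimes\Gamma_n$ have dense union in $E$, and we
  conclude by (Q1).

  Conversely, let $E$ be strongly quasidiagonal.  All its quotients are
  finite, so (2) holds by Proposition~\ref{prop:ray}.  The algebra
  $C^*(\Gamma)$ is a quotient of $E$.  It remains to show that an
  infinite dimensional irreducible representation $\sigma$ of $A$ is
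  quasidiagonal.  Let $\rho$ have factor $\sigma$ in position $e$ and
  $\epsilon$ elsewhere.  The representation $a\mapsto\Ind\rho(a_e)$ of
  $A$ is quasidiagonal, and it has the form
  $\sigma\oplus\epsilon(\cdot)1_L$.

  If $\ker\sigma\subset\ker\epsilon$, then $\sigma$ is quasidiagonal by
  (Q5).  Otherwise $\ker\sigma+\ker\epsilon=A$, and the projection
  $q=1\oplus0$ lies in the image of $\sigma\oplus\epsilon(\cdot)1_L$.
  Let $(p_n)$ witness quasidiagonality of this representation.  Then
  $\|[p_n,q]\|\to0$, so functional calculus gives finite-rank
  projections $p_n'\leq q$ with $\|p_n'-qp_nq\|\to0$.  These witness
  quasidiagonality of $\sigma$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\Lambda$ and $\Gamma$ be countable groups.  Then
  $C^*(\Lambda\wr\Gamma)$ is strongly quasidiagonal if and only if
  \begin{enumerate}
  \item $C^*(\Lambda)$ and $C^*(\Gamma)$ are strongly quasidiagonal, and
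  \item $\Gamma$ is locally finite or $C^*(\Lambda)$ has a unique
    maximal ideal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Rosenberg's theorem, each side of the equivalence implies that
  $\Lambda$ is amenable.  So we may assume that $A=C^*(\Lambda)$ is
  nuclear.  The trivial representation is a character of $A$, and
  Theorem~\ref{thm:character} applies.
\end{proof}

\begin{corollary}
  \label{cor:equiv}
  If $C^*(\Lambda)$ and $C^*(\Gamma)$ are strongly quasidiagonal, then
  the following are equivalent: $C^*(\Lambda\wr\Gamma)$ is strongly
  quasidiagonal; all its quotients are finite; \eqref{eq:star} holds.
\end{corollary}

\begin{proof}
  Combine (Q2), Proposition~\ref{prop:ray} and Theorem~\ref{thm:main}.
\end{proof}

The algebra $C^*(\Lambda)$ has a unique maximal ideal exactly when every
unitary representation of $\Lambda$ weakly contains the trivial one.  In
particular $\Lambda$ is then amenable.  Non-trivial examples, as asked
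for in \cite[Question~3.7]{CDE13}, are implicit in work on group rings of
locally finite groups \cite{BHPS76, FL76, Zalesskii91}.  We include a
direct proof for one of them.

\begin{corollary}
  \label{cor:alt}
  The algebra $C^*(\Alt(\infty)\wr\Gamma)$ is strongly quasidiagonal if
  and only if $C^*(\Gamma)$ is.
\end{corollary}

\begin{proof}
  The algebra $C^*(\Alt(\infty))$ is AF, hence strongly quasidiagonal.
  We check that it has a unique maximal ideal.  Let $n\geq2$ and
  $m=n^2$.  A Young diagram with $m$ boxes has a row or a column of
  length at least $n$.  By the branching rule, every representation of
  $\Sym(m)$ contains the trivial or the sign representation of
  $\Sym(n)$, and so it has a non-zero $\Alt(n)$-fixed vector.  Apply this
  to the representation induced from a representation $\sigma$ of
  $\Alt(m)$.  Its restriction to $\Alt(m)$ is the sum of $\sigma$ and the
  conjugate of $\sigma$ by the transposition $(1\,2)$, which normalizes
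  $\Alt(n)$.  So $\sigma$ has a non-zero $\Alt(n)$-fixed vector.  Thus
  every representation of $\Alt(\infty)$ has such a vector for every
  $n$, and weakly contains the trivial representation.
\end{proof}

\subsection{Algebras without characters}

If $A$ has no character and $\Gamma$ is infinite, only part (i) of
Proposition~\ref{prop:structure} occurs, and less is required of $A$ and
$\Gamma$.  We use two results on a countable amenable group $\Gamma$ that
were not needed above.  The algebra $C^*_r(\Gamma)$ is quasidiagonal
\cite[Corollary~C]{TWW17}, and so is $D^{\otimes\Gamma}\rtimes\Gamma$ for
every unital separable nuclear quasidiagonal $D$
\cite[Theorem~4.2]{DPS17}.

\begin{theorem}
  \label{thm:nocharacter}
  Let $A$ be a unital separable nuclear C*-algebra without characters,
  and let $\Gamma$ be a countably infinite group.  Then
  $A^{\otimes\Gamma}\rtimes\Gamma$ is strongly quasidiagonal if and only
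  if
  \begin{enumerate}
  \item every quotient of $A$ is quasidiagonal and $\Gamma$ is amenable,
    and
  \item $\Gamma$ is locally finite or $A$ has a unique maximal ideal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $D$ is a non-zero quotient of $A$, then
  $D^{\otimes\Gamma}\rtimes_r\Gamma$ is a quotient of $E$ containing $D$
  and $C^*_r(\Gamma)$.  Together with Rosenberg's theorem and
  Proposition~\ref{prop:ray}, this shows that (1) and (2) are necessary.

  Assume (1) and (2).  By Proposition~\ref{prop:structure}(i), (Q3) and
  (Q4), it is enough to show that $(\A/I_\rho)\rtimes\Gamma$ is
  quasidiagonal for every product representation $\rho$.  The algebra
  $\A/I_\rho$ embeds in a product of copies of $\bigotimes_t\rho_t(A)$,
  so it is quasidiagonal.  Its crossed product by a finite subgroup of
  $\Gamma$ embeds in a matrix algebra over it.  By (Q2) this settles the
  case of locally finite $\Gamma$.

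  Suppose that $A$ has a unique maximal ideal, and let $\epsilon$ be an
  irreducible representation with this kernel.  By
  Lemma~\ref{lem:truncate} we may assume that the support $S$ of $\rho$
  is finite.  The algebra $D=\epsilon(A)\otimes\bigotimes_{t\in
    S}\rho_t(A)$ is nuclear and quasidiagonal.  Define unital
  homomorphisms $j_t\colon A\to D$ by applying $\rho_t$ in the factor
  indexed by $t$ if $t\in S$, and by applying $\epsilon$ in the first
  factor if $t\notin S$.  Thus $\ker j_t=\ker\rho_t$.  For $a\in\A$ and
  $s\in\Gamma$ put
  \[
  \Phi(a)(s)=\Big(\bigotimes_{t\in\Gamma}j_{s^{-1}t}\Big)(a)\in
  D^{\otimes\Gamma}.
  \]
  If $a$ is local, then $\Phi(a)$ is constant outside a finite set.  So
  $\Phi$ maps $\A$ into $C(\Gamma^+)\otimes D^{\otimes\Gamma}$, where
  $\Gamma^+$ is the one-point compactification of $\Gamma$.  Its kernel
  is $I_\rho$, and $\Phi(\beta_g(a))(s)=\beta_g(\Phi(a)(g^{-1}s))$.  Hence
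  \[
  (\A/I_\rho)\rtimes\Gamma\subset
  \big(C(\Gamma^+)\otimes D^{\otimes\Gamma}\big)\rtimes\Gamma\subset
  \big(C(\Gamma^+)\rtimes\Gamma\big)\otimes
  \big(D^{\otimes\Gamma}\rtimes\Gamma\big).
  \]
  The representation induced from evaluation at $e$ identifies
  $C(\Gamma^+)\rtimes\Gamma$ with $C^*_r(\Gamma)+\K(\ell^2\Gamma)$.
  Since $C^*_r(\Gamma)$ is quasidiagonal and contains no non-zero
  compact operator, this algebra is quasidiagonal by (Q3).  The second
  tensor factor is quasidiagonal too, and (Q2) finishes the proof.
\end{proof}

\section{Finiteness and wreath products}
\label{sec:finite}

We now drop the assumption in Corollary~\ref{cor:equiv} that the two
factors are strongly quasidiagonal.  Until Theorem~\ref{thm:finite}, the
group $\Gamma$ is not locally finite, $E=A^{\otimes\Gamma}\rtimes\Gamma$,
and $A$ is a unital separable nuclear algebra whose only maximal ideal
$\mm$ is the kernel of a character $\epsilon$.  Every irreducible
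representation of $A$ other than $\epsilon$ is then infinite
dimensional.

\begin{lemma}
  \label{lem:smallfinite}
  Let $\rho$ be small and suppose the algebra $B_H$ of \eqref{eq:B} is
  stably finite.  Then every subrepresentation of $\Ind\rho$ has finite
  image.
\end{lemma}

\begin{proof}
  Write the subrepresentation as $\pi=q\Ind\rho$, where
  $q=\sum_{h\in H}c_hu_h\otimes r_h$ is a non-zero projection.  By
  Lemma~\ref{lem:small}, $\pi(E_0)\subset B_H\otimes\K(\ell^2\Gamma)$.
  For $x\in E$ let $x_0$ be its image in $C^*(\Gamma)$, regarded as an
  element of $E$, so that $x-x_0\in E_0$.

  The $u_h$ are linearly independent, because $H$ acts freely on the
  non-empty set $S$ and each $\Hi_t$, $t\in S$, is infinite dimensional.
  If $\pi(x)=0$, then $\sum_hc_hu_h\otimes r_h\lambda(x_0)$ lies in
  $B_H\otimes\K(\ell^2\Gamma)$.  Applying a slice map shows that
  $\lambda(x_0)$ is compact, hence zero.  So
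  $\pi(x)\mapsto\lambda(x_0)$ is a well-defined homomorphism.

  Now let $\pi(x)$ be an isometry.  Then $\lambda(x_0)$ is an isometry in
  $C^*_r(\Gamma)$, which has a faithful trace, so it is unitary.  Thus
  $\pi(x_0)$ is unitary on the range of $q$, and
  $\pi(x_0)^*\pi(x)=q+y$ with $y\in\pi(E_0)$.  The element $1+y$ is an
  isometry in the unitization of $B_H\otimes\K(\ell^2\Gamma)$, which is
  finite.  Therefore $\pi(x)$ is unitary.
\end{proof}

For the converse we need subsets of $\Gamma$ with a prescribed
stabilizer.

\begin{lemma}
  \label{lem:subset}
  Let $H\leq\Gamma$ be finite and $n\geq1$.  There is a union $S$ of $n$
  distinct cosets $Ht$ such that $\{g\in\Gamma:gS=S\}=H$.
\end{lemma}

\begin{proof}
  For $n=1$ take $S=H$.  Let $t\notin H$.  If the stabilizer of $H\cup
  Ht$ is larger than $H$, then it equals $H\cup Ht$, so $t$ normalizes
  $H$ and $t^2\in H$.  If this happened for every $t\notin H$, then
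  $\Gamma/H$ would be a group of exponent two and $\Gamma$ would be
  locally finite.  This proves the case $n=2$.

  Suppose $S$ works for some $n\geq2$.  Choose $t\notin SS^{-1}S$ and put
  $S'=S\sqcup Ht$.  If $gS'=S'$, then $gS$ meets $S$ because $|S|>|H|$.
  So $g\in SS^{-1}$, and $gS$ is disjoint from $Ht$.  Hence $gS=S$ and
  $g\in H$.
\end{proof}

A \emph{block} consists of a finite subgroup $H\leq\Gamma$, a non-empty
finite free $H$-set $S$, and irreducible representations
$\rho_t\neq\epsilon$ of $A$, for $t\in S$, with $\rho_{ht}=\rho_t$ for
$h\in H$.  For a block we define $u$, $B$ and $B_H$ as in \eqref{eq:B}.
For $R\subset S$ set
\[
J_R=\bigotimes_{t\in R}\rho_t(\mm)\otimes\bigotimes_{t\in S\setminus R}\C1
\subset B .
\]
We have $B=\bigoplus_RJ_R$ as Banach spaces, and $J_RJ_{R'}\subset
J_{R\cup R'}$.  Let $\theta_t$ be the endomorphism of $B$ that sends
$\rho_t(a)$ to $\epsilon(a)1$ in position $t$ and fixes the other
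positions.  The $\theta_t$ are commuting idempotents, and the ideal
$J:=J_S$ equals $\bigcap_t\ker\theta_t$.  Let $\kappa\colon B\rtimes H\to
B_H$ be the natural surjection and put $J_H=\kappa(J\rtimes H)$.

The filtration in the second half of the next proof is the one used in
\cite{Izumi19, CEKN24} to compute the K-theory of Bernoulli shifts.

\begin{lemma}
  \label{lem:index}
  For every block there is an exact sequence
  \[
  0\to J_H\to B_H\to(B/J)\rtimes H\to0,
  \]
  and its index map $K_1((B/J)\rtimes H)\to K_0(J_H)$ is zero.
\end{lemma}

\begin{proof}
  For exactness we must show that $\ker\kappa\subset J\rtimes H$.  Fix
  $t\in S$.  By (Q5) there is an orthonormal sequence $(\eta_i)$ in
  $\Hi_t$ whose vector states converge to $\epsilon$ pointwise on $A$.
  Let $\xi=\bigotimes_{s\neq t}\xi_s$ be an elementary unit vector and put
  $\zeta_i=\xi\otimes\eta_i$.  Let $\sigma$ be the irreducible
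  representation of $B$ on $\bigotimes_{s\neq t}\Hi_s$ that uses
  $\epsilon$ in position $t$, so $\ker\sigma=\ker\theta_t$.  For an
  elementary tensor $b=\bigotimes_s b^{(s)}\in B$ we have
  \[
  \langle b\zeta_i,\zeta_i\rangle\to\langle\sigma(b)\xi,\xi\rangle,
  \qquad
  \langle bu_h\zeta_i,\zeta_i\rangle\to0\quad(h\neq e),
  \]
  the latter because the inner product contains the factor $\langle
  b^{(ht)}\eta_i,\xi_{ht}\rangle$.  So the limit state on $B\rtimes H$
  vanishes on $\ker\kappa$.  It is the state of the cyclic vector
  $\xi\otimes\delta_e$ in the representation induced from $\sigma$.  Hence
  the Fourier coefficients of every element of $\ker\kappa$ lie in
  $\ker\theta_t$.  Since $t$ was arbitrary, they lie in $J$.

  By naturality of the index map and the six-term sequence, it now
  suffices to show that $K_0(J\rtimes H)\to K_0(B\rtimes H)$ is
  injective.  Let $\mathcal{M}$ be the matrix algebra with matrix units
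  $e_{R,R'}$ indexed by the subsets of $S$, with $H$ permuting the
  indices.  Let $D$ be the C*-algebraic direct sum of the $J_R$.  Define
  an equivariant homomorphism
  \[
  \psi\colon D\to\mathcal{M}\otimes B,\qquad
  \psi\big((x_R)_R\big)=\sum_Re_{R,R}\otimes x_R .
  \]
  The summands with $|R|\geq m$ span invariant ideals $D^{(m)}\subset D$
  and $B^{(m)}\subset B$, and
  $\psi(D^{(m)})\subset\mathcal{M}\otimes B^{(m)}$.  Both
  $D^{(m)}/D^{(m+1)}$ and $B^{(m)}/B^{(m+1)}$ are the C*-algebraic direct
  sum $\bigoplus_{|R|=m}J_R$.  On these quotients $\psi$ induces an
  isomorphism onto the full corner defined by the invariant multiplier
  projection $\sum_{|R|=m}e_{R,R}\otimes1_{J_R}$.  After taking crossed
  products by $H$ we still have a full corner, and hence an isomorphism
  in K-theory.  By the five lemma, $\psi\rtimes H$ induces an isomorphism
  in K-theory.

  Finally, $J$ is an invariant direct summand of $D$, so
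  $\psi|_J\rtimes H$ is injective on $K_0$.  Since $\psi|_J$ is the
  inclusion $J\subset B$ followed by the equivariant map $b\mapsto
  e_{S,S}\otimes b$, the required injectivity follows.
\end{proof}

\begin{proposition}
  \label{prop:blocks}
  If every quotient of $E$ is finite, then every quotient of
  $A^{\otimes\Omega}\rtimes G$ is stably finite, for every finite
  subgroup $G\leq\Gamma$ and every finite free $G$-set $\Omega$.
\end{proposition}

\begin{proof}
  \emph{Step 1: for every block, the unitization of $J_H$ is stably
    finite.}  By Lemma~\ref{lem:subset} we may take $S$ to be a subset of
  $\Gamma$ with stabilizer $H$.  Putting $\rho_t=\epsilon$ for $t\notin
  S$ gives a small product representation $\rho$.  Let
  $q=|H|^{-1}\sum_{h\in H}u_h\otimes r_h$ and $\pi=q\Ind\rho$.  The
  isometry
  \[
  W\xi=|H|^{-1/2}\sum_{h\in H}u_h^*\xi\otimes\delta_h
  \]
  maps $\Hi_\rho$ onto $q(\Hi_\rho\otimes\ell^2H)$.  It satisfies
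  $\pi(a)W=W\rho(a)$ for $a\in\A$ and $\pi(h)W=Wu_h$ for $h\in H$.  If
  $a\in\mm^{\otimes S}$, then $\rho(\beta_{s^{-1}}(a))=0$ unless
  $s^{-1}S=S$, that is, unless $s\in H$.  Hence $\pi(a)=W\rho(a)W^*$ for
  such $a$, and $WJ_HW^*\subset\pi(E)$.  For $g_1,\dots,g_k$ in distinct
  cosets $gH$, the isometries $\pi(g_i)W$ have orthogonal ranges.  So the
  finite algebra $\pi(E)$ contains a copy of $M_k(J_H)$, and every
  isometry in $1+M_k(J_H)$ is unitary.  Any isometry over the unitization
  of $J_H$ takes this form after multiplication by a scalar unitary
  matrix.

  \emph{Step 2: every quotient of every $A^{\otimes n}$ is stably
    finite.}  As in the proof of Lemma~\ref{lem:orbit}, a primitive
  quotient is either $\C$ or the algebra $B$ of a block with $H=\{e\}$.
  We use induction on $|S|$.  Let $v\in M_k(B)$ be an isometry.  The
  algebra $\theta_t(B)$ has fewer tensor factors, so $\theta_t(v)$ is
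  unitary.  Replace $v$ by $\theta_t(v)^*v$.  This makes $\theta_t(v)=1$
  and preserves any relation $\theta_s(v)=1$ already obtained.  After
  doing this for all $t\in S$ we have $v\in1+M_k(J)$, so $v$ is unitary by
  Step~1.

  \emph{Step 3: for every block, $B_H$ is stably finite.}  The algebra
  $(B/J)\rtimes H$ embeds unitally in $M_{|H|}(B/J)$, so it is stably
  finite by Step~2.  Let $v\in M_k(B_H)$ be an isometry.  Its image in
  $M_k((B/J)\rtimes H)$ is unitary, so $p=1-vv^*$ lies in $M_k(J_H)$.  By
  Lemma~\ref{lem:index}, $[p]=0$ in $K_0(J_H)$.  By Step~1 this forces
  $p=0$.

  \emph{Step 4.}  Apply Corollary~\ref{cor:list} and
  Lemma~\ref{lem:small} to the action of $G$ on $\Omega$.  They show that
  every primitive quotient of $A^{\otimes\Omega}\rtimes G$ embeds
  unitally in a corner of $B_H\otimes\K(\ell^2G)$, where $B_H$ is $\C$ or
  comes from a block with $H\leq G$.  By Step~3 it is stably finite.
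\end{proof}

\begin{theorem}
  \label{thm:finite}
  Let $\Lambda$ and $\Gamma$ be countable groups, with $\Gamma$ not
  locally finite.  Then $C^*(\Lambda\wr\Gamma)$ has a non-finite quotient
  in each of the following cases.
  \begin{enumerate}
  \item[(a)] $C^*(\Lambda)$ has more than one maximal ideal.
  \item[(b)] $C^*(\Gamma)$ has a non-finite quotient.
  \item[(c)] For some $n\geq1$ and some finite subgroup $H\leq\Gamma$,
    the algebra $C^*(\Lambda^n\wr H)$ has a quotient that is not stably
    finite.
  \end{enumerate}
  Conversely, if $\Gamma$ is amenable and $C^*(\Lambda\wr\Gamma)$ has a
  non-finite quotient, then one of these cases occurs.
\end{theorem}

\begin{proof}
  Case (a) is Proposition~\ref{prop:ray}, and case (b) holds because
  $\Gamma$ is a quotient of $\Lambda\wr\Gamma$.  For the remaining
  assertions we may assume that $A=C^*(\Lambda)$ has a unique maximal
  ideal.  Then $\Lambda$ is amenable and the standing assumptions of this
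  section are satisfied.  Case (c) follows from
  Proposition~\ref{prop:blocks}.

  Suppose that $\Gamma$ is amenable and that (b) and (c) fail.  For small
  $\rho$, the algebra $B_H$ is a quotient of $A^{\otimes S}\rtimes H\cong
  C^*(\Lambda^n\wr H)$, where $n=|S|/|H|$.  So it is stably finite.  By
  Lemma~\ref{lem:smallfinite}, the irreducible representations in cases
  (II) and (III) of Corollary~\ref{cor:list} have finite images.  So do
  those in case (I), since (b) fails.  Hence every quotient of
  $C^*(\Lambda\wr\Gamma)$ is finite.
\end{proof}

If $\Gamma$ is torsion-free, condition (c) involves only the direct
powers of $\Lambda$.  If $C^*(\Lambda)$ is strongly quasidiagonal, it
never holds, because the proof of Lemma~\ref{lem:smallqd} applies to any
finite free $H$-set $\Omega$.  We have not been able to simplify it in
general.

\begin{question}
  Let $\Lambda$ be an amenable group such that every quotient of
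  $C^*(\Lambda)$ is stably finite.  Is the same true of
  $C^*(\Lambda^n\wr H)$ for every $n$ and every finite group $H$?
\end{question}

\end{document}
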